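# The Podleś spheres converge to the sphere: a proof by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar, Kaad and Kyed proved that the standard Podleś spheres vary continuously with $q\in(0,1]$ in the quantum Gromov–Hausdorff distance. We give a short proof. One integration by parts and a telescoping sum show that the $N$th Berezin transform is within $2/\sqrt{N+1}$ of the identity on the Lipschitz unit ball, for every $q$. A second integration by parts shows that it strictly contracts the Lipschitz seminorm. The theorem then follows from a finite-dimensional argument.

## 1. Introduction

Let $S_q^2$ be the standard Podleś sphere, equipped with the seminorm $L_q(x)=\|[D_q,x]\|$ on its coordinate algebra $\mathcal P_q$. Here $D_q$ is the Dąbrowski–Sitarz Dirac operator [DS]. For $q=1$ this is the round sphere, and $L_1$ is the Lipschitz constant [Co]. We prove the main theorem of [AKK] in its full form (Theorem A and §4.6 there).

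**Theorem 1 (Aguilar–Kaad–Kyed).** *For every $q_0\in(0,1]$,*
$$\lim_{q\to q_0}\operatorname{dist}_Q(S_q^2,S_{q_0}^2)=0 .$$
*In particular, $S_q^2$ converges to the round sphere as $q\to1$.*

### Previous work

Following Rieffel's treatment of the classical sphere [R3], the proof in [AKK] approximates $S^2_q$ by finite-dimensional quantum fuzzy spheres $F_q^N$, using a quantum Berezin transform $\beta_N$. Such transforms also appear in [INT]. That proof has four parts.

1. The range of $\beta_N$ is computed from $q$-Clebsch–Gordan formulae.
2. The inequality $L_q\circ\beta_N\le L_q$ is proved by conjugating $[D_q,x]$ with the fundamental corepresentation. Twisted commutator identities express the result through the opposite action of $U_q(\mathfrak{su}(2))$.
3. The approximation $\beta_N\approx\mathrm{id}$ is proved for fixed $q$ using the main theorem of [AK]. To make it locally uniform in $q$, the problem is reduced to a quantised interval, whose metric was computed in [GKK]. The dependence of that metric on $q$ is then analysed. No rate is stated.
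4. Continuity of $q\mapsto F_q^N$ is deduced from Blanchard's continuous field [Bl] and Rieffel's theorem on continuous fields of Lip-norms [R2, Theorem 11.2].

The result was extended to the maximal domain of $L_q$ in [AKK2], and to quantum $SU(2)$ in [KK]. Both extensions build on [AKK]. General smoothing theorems such as those of [CGH] concern one fixed quantum metric space and do not address uniformity in $q$. I know of no earlier proof of Theorem 1 simpler than the original.

### What is new

We keep the transform $\beta_N$ and the plan of finite-dimensional approximation. We replace parts 2 and 3, which form the bulk of the original proof, by two exact identities, (10) and (11) below. They give a stronger result. Put
$$\langle n\rangle=\sum_{j=0}^{n-1}q^{2j},\qquad t_n=\frac{q^n}{\sqrt{\langle n+1\rangle}}=\Big(\sum_{j=0}^nq^{-2j}\Big)^{-1/2}\le\frac1{\sqrt{n+1}} .$$

**Theorem 2.** *For all $q\in(0,1]$, $N\ge0$ and $x\in\mathcal P_q$,*
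$$\|x-\beta_Nx\|\le 2t_N\,L_q(x),\qquad L_q(\beta_Nx)\le\sqrt{\frac{\langle N\rangle}{\langle N+2\rangle}}\;L_q(x).$$

**Corollary 3.** *$S_q^2$ is a compact quantum metric space, and $\operatorname{dist}_Q(F_q^N,S_q^2)\le 2t_N$.*

The first assertion is the theorem of [AK] for the domain $\mathcal P_q$, which is now a consequence instead of an input. The second is [AKK, Theorem B] with an explicit rate, uniform in $q$ and exponential for each $q<1$.

Part 1 is replaced by a short formula, and part 4 by a direct argument. We use no representation theory and no earlier result on the metric geometry of $S_q^2$. Apart from basic functional analysis, the only inputs are the standard facts in Section 2.

## 2. Definitions and standard facts

We follow the conventions of [AKK], and write $a^{*n}$ for $(a^*)^n$. Note that
$$\langle n+1\rangle=1+q^2\langle n\rangle=\langle n\rangle+q^{2n}.$$

**The algebras.** $C(SU_q(2))$ is the universal unital $C^*$-algebra generated by $a,b$ subject to
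$$ba=qab,\quad b^*a=qab^*,\quad bb^*=b^*b,\quad a^*a+q^2bb^*=1=aa^*+bb^*. \tag{1}$$
The $*$-algebra $\mathcal O_q$ generated by $a,b$ is graded by $|a|=|b|=1$ and $|a^*|=|b^*|=-1$. Its degree zero part is $\mathcal P_q$, with closure $C(S_q^2)$.

Every word in $a,b,a^*,b^*$ has norm at most $1$. Using (1), we can move $b,b^*$ to the right and eliminate adjacent pairs $aa^*$ and $a^*a$. This writes a word as a combination of *standard monomials* $a^ib^jb^{*k}$ and $a^{*i}b^jb^{*k}$ of the same degree and no greater length. The coefficients are Laurent polynomials in $q$.

The fuzzy sphere $F_q^N$ is the span of the degree zero words of length at most $2N$. By the rewriting above, this is the span of $A^iB^j$ and $A^iB^{*j}$ with $i+j\le N$, where $A=bb^*$ and $B=ab^*$, as in [AKK].

**Coproduct and Haar state.** The coproduct and counit are the $*$-homomorphisms given by
$$\Delta a=a\otimes a-qb^*\otimes b,\qquad \Delta b=b\otimes a+a^*\otimes b,\qquad \epsilon(a)=1,\quad\epsilon(b)=0 .$$
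In particular $\Delta\mathcal P_q\subseteq\mathcal O_q\otimes\mathcal P_q$, with the algebraic tensor product.

The Haar state $h$ satisfies $(\mathrm{id}\otimes h)\Delta y=h(y)1$ and is faithful on $C(SU_q(2))$ [BMT]. It takes the value $1/\langle j+1\rangle$ on $b^jb^{*j}$ and vanishes on the other standard monomials. It also satisfies
$$h(ya^*)=q^2h(a^*y),\qquad h(yb^*)=h(b^*y). \tag{2}$$
See [KS, Chapter 4] for these formulae. We write $\|y\|_2=h(y^*y)^{1/2}$.

**The seminorm.** Let $\partial\colon\mathcal O_q\to\mathcal O_q$ be the twisted derivation given by
$$\partial(xy)=\partial(x)y+q^{-|x|}x\,\partial(y),\qquad \partial a=b^*,\quad\partial b=-q^{-1}a^*,\quad \partial(a^*)=\partial(b^*)=0, \tag{3}$$
for homogeneous $x$. In the notation of [AKK, §2.2], $\partial=q^{1/2}\partial_e\partial_k^{-1}$. By definition it has the form $(\mathrm{id}\otimes\phi)\Delta$ for a linear functional $\phi$ with $\phi(1)=0$. Hence
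$$\Delta\partial=(\mathrm{id}\otimes\partial)\Delta,\qquad h\circ\partial=0. \tag{4}$$

The operator $D_q$ acts on $H_+\oplus H_-$, where $H_\pm$ is the $\|\cdot\|_2$-completion of the degree $\pm1$ part of $\mathcal O_q$. For $x\in\mathcal P_q$ the commutator $[D_q,x]$ is off-diagonal. Its entries are left multiplication by $\partial x$ and by $-\partial(x^*)^*$; see [DS] and [NT, §3]. Thus
$$L_q(x)=\max\{\|\partial x\|,\|\partial(x^*)\|\}. \tag{5}$$
The norms here can be taken in $C(SU_q(2))$, by the $C^*$-identity and because $C(S_q^2)$ acts faithfully on each of $H_\pm$. Indeed, by (1), either of the conditions $za=zb=0$ and $za^*=zb^*=0$ forces $z=0$. Formula (5) is all that we use about $D_q$.

**Quantum metric spaces** [R2]. Let $X$ be a unital real subspace of the selfadjoint part of a unital $C^*$-algebra, with state space $S(X)$. A seminorm $L$ on $X$ with kernel $\mathbb R1$ is a *Lip-norm* if
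$$\rho_L(\mu,\nu)=\sup\{|\mu(x)-\nu(x)|:L(x)\le1\}$$
metrises the weak$^*$ topology of $S(X)$. Then $(X,L)$ is a *compact quantum metric space*. Rieffel's criterion [R1, Theorem 1.8] says that this holds if and only if $\{L\le1\}$ has totally bounded image in $X/\mathbb R1$.

The distance $\operatorname{dist}_Q(X,Y)$ is the infimum of the $\rho_L$-Hausdorff distances between $S(X)$ and $S(Y)$ inside $S(X\oplus Y)$. The infimum runs over Lip-norms $L$ on $X\oplus Y$ whose quotient seminorms on $X$ and $Y$ are the given ones. In Theorem 1 and Corollary 3, $S_q^2$ stands for $X_q=(\mathcal P_q)_{\rm sa}$ and $F^N_q$ for its selfadjoint part, both with the seminorm $L_q$.

## 3. Proof of Theorem 2

Call a linear map $T\colon\mathcal O_q\to\mathcal O_q$ *equivariant* if $\Delta T=(\mathrm{id}\otimes T)\Delta$. Such maps form an algebra containing $\partial$, and each satisfies $T=(\mathrm{id}\otimes\epsilon T)\Delta$. Since $\Delta\mathcal P_q\subseteq\mathcal O_q\otimes\mathcal P_q$, we have the following principle.

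> $(\ast)$ If $T,T'$ are equivariant and $\epsilon T=\epsilon T'$ on $\mathcal P_q$, then $T=T'$ on $\mathcal P_q$.

For $y,z\in\mathcal O_q$ put
$$K_{y,z}(x)=(\mathrm{id}\otimes h)\big((1\otimes y^*)\,\Delta(x)\,(1\otimes z)\big).$$
This map is equivariant by coassociativity, and $\epsilon K_{y,z}(x)=h(y^*xz)$. It is the $*$-homomorphism $\Delta$ followed by a slice with a functional of norm at most $\|y\|_2\|z\|_2$. Therefore
$$\|K_{y,z}(x)\|\le\|y\|_2\,\|z\|_2\,\|x\|. \tag{6}$$

The Berezin transform of [AKK] is
$$\beta_n=\langle n+1\rangle K_{a^n,a^n},\qquad\text{with}\qquad h_n(x):=\epsilon\beta_n(x)=\langle n+1\rangle\,h(a^{*n}xa^n).$$
It preserves adjoints, and $\beta_0x=h(x)1$.

Let $W_n$ be the set of the $2^n$ formal words of length $n$ in the letters $a,b$. We use the same symbol for a word and its value in $\mathcal O_q$.

**Lemma 4.** *For $x\in\mathcal P_q$,*
$$\beta_nx=\langle n+1\rangle\sum_{v,w\in W_n}h(v^*xw)\,vw^*. \tag{7}$$
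*In particular $\beta_nx\in F_q^n$.*

*Proof.* By (1),
$$(a\otimes1)\Delta(a^*)+(b\otimes1)\Delta(b^*)=(aa^*+bb^*)\otimes a^*+(ba-qab)\otimes b^*=1\otimes a^*.$$
Since $1\otimes a^*$ commutes with every $v\otimes1$, induction gives
$$1\otimes a^{*n}=\sum_{v\in W_n}(v\otimes1)\Delta(v^*).$$
Insert this and its adjoint into the definition of $\beta_n$, and use $(\mathrm{id}\otimes h)\Delta(v^*xw)=h(v^*xw)1$. ∎

We now integrate by parts. For $x\in\mathcal P_q$, $y\in\mathcal O_q$ and $m\ge0$, expanding $h(\partial(a^{*m}xy))=0$ by (3) gives
$$h(a^{*m}\,\partial(x)\,y)=-h(a^{*m}\,x\,\partial(y)). \tag{8}$$
We apply this to $y=a^{n+1}$ and $y=a^{n+1}b$, whose derivatives are given by
$$q^n\partial(a^{n+1})=\langle n+1\rangle a^nb^*,\qquad q^n\partial(a^{n+1}b)=\langle n+1\rangle a^n-q^{-2}\langle n+2\rangle a^{n+1}a^*. \tag{9}$$
The first formula follows by induction from (3) and $b^*a=qab^*$. It gives
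$$q^n\partial(a^{n+1}b)=\langle n+1\rangle a^nb^*b-q^{-2}a^{n+1}a^*,$$
and substituting $b^*b=1-aa^*$ gives the second.

**Proposition 5.** *For $x\in\mathcal P_q$,*
$$\beta_{n+1}x-\beta_nx=q^n\,K_{a^n,\,a^{n+1}b}(\partial x)\qquad(n\ge0), \tag{10}$$
$$\partial(\beta_nx)=\langle n\rangle\,K_{a^{n-1},\,a^{n+1}}(\partial x)\qquad(n\ge1). \tag{11}$$

*Proof.* By $(\ast)$ it suffices to check each identity after applying $\epsilon$.

For (10), equations (8), (9) and (2) give
$$\begin{aligned}q^nh(a^{*n}\,\partial(x)\,a^{n+1}b)&=q^{-2}\langle n+2\rangle\,h(a^{*n}xa^{n+1}a^*)-\langle n+1\rangle\,h(a^{*n}xa^n)\\&=h_{n+1}(x)-h_n(x).\end{aligned}$$

For (11), apply $\epsilon\partial$ to (7). By (3), the number $\epsilon\partial(vw^*)=\epsilon(\partial v)\,\epsilon(w^*)$ vanishes unless $w=a^n$ and $v=a^{n-1-j}ba^j$ for some $0\le j<n$. In that case it equals $-q^{j-n}$, and $v^*=q^jb^*a^{*(n-1)}$. Summing over $j$, and then using (2), (9) and (8), we get
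$$\begin{aligned}\epsilon\partial(\beta_nx)&=-q^{-n}\langle n\rangle\langle n+1\rangle\,h(b^*a^{*(n-1)}xa^n)\\&=-\langle n\rangle\,h\big(a^{*(n-1)}x\,\partial(a^{n+1})\big)\\&=\langle n\rangle\,h\big(a^{*(n-1)}\,\partial(x)\,a^{n+1}\big).\end{aligned}$$
This proves (11). ∎

**Proof of Theorem 2.** Taking $x=1$ in (10) shows that every $\beta_n$ is unital, so every $h_n$ is a state. This gives the first formula below. The second follows from it by $ba^n=q^na^nb$ and $q^2b^*b=1-a^*a$:
$$\|a^n\|_2^2=\frac1{\langle n+1\rangle},\qquad \|a^nb\|_2^2=\frac{\|a^n\|_2^2-\|a^{n+1}\|_2^2}{q^{2n+2}}=\frac1{\langle n+1\rangle\langle n+2\rangle}. \tag{12}$$

*Contraction.* For $N\ge1$, equations (11), (6) and (12) give
$$\|\partial(\beta_Nx)\|\le\sqrt{\langle N\rangle/\langle N+2\rangle}\;\|\partial x\|.$$
For $N=0$ both sides vanish. Applying this to $x$ and $x^*$ proves the second inequality of the theorem.

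*Approximation.* We have
$$\frac{t_{n+1}}{t_n}=\Big(1-\frac1{\langle n+2\rangle}\Big)^{1/2}\le1-\frac1{2\langle n+2\rangle}.$$
So (10), (6) and (12) give
$$\|\beta_{n+1}x-\beta_nx\|\le\frac{q^n\,\|\partial x\|}{\sqrt{\langle n+1\rangle\langle n+2\rangle\langle n+3\rangle}}\le\frac{t_n\,\|\partial x\|}{\langle n+2\rangle}\le2(t_n-t_{n+1})\,\|\partial x\|.$$
Summing, $\|\beta_Mx-\beta_Nx\|\le2t_N\|\partial x\|$ for all $M\ge N$.

It remains to show that $\beta_Mx\to x$ for each fixed $x\in\mathcal P_q$. A standard monomial $z\ne1$ of degree zero ends in $b$ or $b^*$. Thus $\epsilon(z)=0$, while Cauchy–Schwarz and (12) give
$$|h_M(z)|^2\le h_M(b^*b)=\frac{q^{2M}}{\langle M+2\rangle}\le t_M^2\longrightarrow0 .$$
Hence $h_M\to\epsilon$ pointwise on $\mathcal P_q$. Since $\Delta x$ is a finite sum of tensors in $\mathcal O_q\otimes\mathcal P_q$, it follows that $\beta_Mx=(\mathrm{id}\otimes h_M)\Delta x\to x$. ∎

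## 4. Proof of Corollary 3 and Theorem 1

We use the following variant of Rieffel's bridge construction [R2, §5].

**Lemma 6.** *Let $(X,L_X)$ and $(Y,L_Y)$ be compact quantum metric spaces, and let $r>0$. Let $R\subseteq S(X)\times S(Y)$ project onto both factors, and put*
$$\gamma(x,y)=\sup_{(\mu,\nu)\in R}|\mu(x)-\nu(y)|.$$
*Suppose that for each $x$ with $L_X(x)\le1$ there is $y$ with $L_Y(y)\le1$ and $\gamma(x,y)\le r$, and likewise with $X$ and $Y$ exchanged. Then $\operatorname{dist}_Q(X,Y)\le r$.*

*Proof.* Put $L(x,y)=\max\{L_X(x),L_Y(y),\gamma(x,y)/r\}$. Its kernel is $\mathbb R(1,1)$. By the hypothesis and scaling, its quotient seminorms are $L_X$ and $L_Y$.

Fix $(\mu_0,\nu_0)\in R$. If $L(x,y)\le1$, subtract a multiple of $(1,1)$ to arrange that $\mu_0(x)=0$. Then $|\nu_0(y)|\le r$, so $x$ and $y$ lie in fixed totally bounded sets. By Rieffel's criterion, $L$ is a Lip-norm. Finally, $\rho_L(\mu,\nu)\le r$ for every $(\mu,\nu)\in R$, and $R$ projects onto both state spaces. ∎

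**Proof of Corollary 3.** Theorem 2 with $N=0$ gives
$$\|x-h(x)1\|\le2L_q(x). \tag{13}$$
So the kernel of $L_q$ consists of the scalars, and the set $\{x\in X_q:L_q(x)\le1,\ h(x)=0\}$ is bounded. For every $N$, this set lies within $2t_N$ of a bounded subset of the finite-dimensional space $F_q^N$. It is therefore totally bounded, and $L_q$ is a Lip-norm.

Now apply Lemma 6 with $Y=(F_q^N)_{\rm sa}$ and $R=\{(\mu,\mu|_Y):\mu\in S(X_q)\}$. This relation projects onto $S(Y)$ by Hahn–Banach, and $\gamma(x,y)=\|x-y\|$. Given $x$ take $y=\beta_Nx$, and given $y$ take $x=y$. ∎

To vary $q$ we need the continuity of norms, which is due to Blanchard [Bl]. We include the standard semicontinuity argument (compare [Na]).

**Lemma 7.** *Fix words $z_1,\dots,z_s$ in $a,b,a^*,b^*$. The norm of $\sum_ic_iz_i$ in $C(SU_q(2))$ is a continuous function of $(q,c)\in(0,1]\times\mathbb C^s$.*

*Proof.* Words have norm at most $1$, so the function is Lipschitz in $c$, uniformly in $q$. We may therefore fix $c$. Call the resulting element $f_q$.

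Since $h$ is faithful, $\|f_q\|=\sup_{k\ge1} h\big((f_q^*f_q)^k\big)^{1/(2k)}$. Each term is continuous in $q$, by the rewriting into standard monomials and the values of $h$ on them. So $q\mapsto\|f_q\|$ is lower semicontinuous.

Suppose $q_n\to q$. In the $C^*$-algebra $\prod_nC(SU_{q_n}(2))\big/\bigoplus_nC(SU_{q_n}(2))$, the sequences of generators satisfy (1) with parameter $q$. Universality gives $\limsup_n\|f_{q_n}\|\le\|f_q\|$. ∎

**Proof of Theorem 1.** Fix $q_0\in(0,1]$, $N\ge1$ and $\eta>0$. As in [R2, §§10–11], we compare state spaces inside the dual of one finite-dimensional space.

Let $V$ be the real vector space of Hermitian matrices indexed by $W_N$. Let $\Omega\subset V$ consist of the matrices whose entries have modulus at most $2(N+1)$. It is the closed unit ball of a norm on $V$. Neither $V$ nor $\Omega$ depends on $q$. Define
$$\sigma_q\colon V\to X_q,\qquad\sigma_q(T)=\sum_{v,w\in W_N}T_{vw}\,vw^*.$$
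This map is positive, and it is unital because $aa^*+bb^*=1$.

By Lemma 7 and (3), the two functions
$$\ell_q(T)=L_q(\sigma_qT)=\Big\|\sum_{v,w}T_{vw}\,\partial(v)w^*\Big\|,$$
$$m_q(T)=\max_{\mu\in S(X_q)}\mu(\sigma_qT)=\big\|\sigma_q(T)+\|T\|1\big\|-\|T\|$$
are jointly continuous in $(q,T)$. Here $\|T\|$ is the operator norm. The constant $\theta_q=\sqrt{\langle N\rangle/\langle N+2\rangle}$ is continuous in $q$ and strictly less than $1$. Since $\Omega$ is compact, $q_0$ has a neighbourhood $U$ in $(0,1]$ such that
$$|m_p(T)-m_q(T)|\le\eta,\qquad|\ell_p(T)-\ell_q(T)|\le1-\theta_q\qquad(p,q\in U,\ T\in\Omega). \tag{14}$$

Fix $p,q\in U$ and put
$$R=\big\{(\mu,\nu)\in S(X_q)\times S(X_p):\ |\mu(\sigma_qT)-\nu(\sigma_pT)|\le\eta\ \text{ for all }T\in\Omega\big\}.$$
We verify the two hypotheses of Lemma 6.

*The relation $R$ projects onto both factors.* The set $C_q=\{\mu\circ\sigma_q:\mu\in S(X_q)\}\subset V^*$ is compact and convex, with support function $m_q$. Let $\Omega^\circ=\{\phi\in V^*:\sup_\Omega|\phi|\le1\}$. By (14) and homogeneity, $m_q$ is at most the support function of $C_p+\eta\Omega^\circ$. The separation theorem gives $C_q\subseteq C_p+\eta\Omega^\circ$. The same holds with $p$ and $q$ exchanged, which proves the claim.

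*The Lipschitz balls match.* Let $x\in X_q$ with $L_q(x)\le1$. Adding the same scalar to $x$ and $y$ changes neither their seminorms nor $\gamma(x,y)$, so we may assume $h(x)=0$. Then $\|x\|\le2$ by (13). Hence the matrix
$$T_{vw}=\langle N+1\rangle\,h(v^*xw),$$
computed at the parameter $q$, lies in $\Omega$. By (7), $\sigma_qT=\beta_Nx$. Put $y=\sigma_pT\in X_p$. By (14) and Theorem 2,
$$L_p(y)\le L_q(\beta_Nx)+1-\theta_q\le1.$$
For $(\mu,\nu)\in R$, Theorem 2 also gives
$$|\mu(x)-\nu(y)|\le\|x-\beta_Nx\|+|\mu(\sigma_qT)-\nu(\sigma_pT)|\le\frac2{\sqrt{N+1}}+\eta .$$
The same construction works with $p$ and $q$ exchanged.

Lemma 6 now gives
$$\operatorname{dist}_Q(S_q^2,S_p^2)\le\frac2{\sqrt{N+1}}+\eta\qquad(p,q\in U).$$
Take $p=q_0$. Since $N$ and $\eta$ were arbitrary, the theorem follows. ∎

**Remark.** As in [AKK], the domain of $L_q$ is the coordinate algebra. At $q=1$ one may equally use all Lipschitz functions on the round sphere. Indeed, average the rotations of a $1$-Lipschitz function against a polynomial probability density on $SO(3)$. The result is a $1$-Lipschitz polynomial. As the density concentrates at the identity, the error tends to zero uniformly over all such functions. Lemma 6, applied as in Corollary 3, shows that the two choices of domain are at distance zero.
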